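\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathbf{T}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\depth}{depth}

\title{\bf The tropical Grassmannian of lines\\ by merging leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A theorem of Speyer and Sturmfels identifies the tropical Grassmannian
$\G_{2,n}$, with its Gr\"obner fan structure, as the space of phylogenetic
trees. We give a short and self-contained proof. The initial ideal of a tree
is the kernel of a substitution that can be read off from the tree. This is
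shown by one induction, in which two neighboring leaves are merged. The
argument treats all cones and all characteristics at once. It needs no
straightening law, term order or dimension count.
\end{abstract}

\section{Introduction}

The \emph{Pl\"ucker ideal} $I_{2,n}$ is the ideal of relations among the
$2\times2$-minors $p_{ij}$ of a generic $2\times n$-matrix. A weight vector
$w\in\rr^{\binom n2}$ belongs to the \emph{tropical Grassmannian} $\G_{2,n}$
if there is no monomial in the initial ideal $\ini_w(I_{2,n})$. Two such
vectors lie in the same relatively open cone of $\G_{2,n}$ when they have the
same initial ideal. The first main result of Speyer and Sturmfels
\cite[Theorem 3.4]{SS} says that these cones form the space of phylogenetic
trees of \cite{BHV}. That theorem is the subject of this note.

The underlying set of $\G_{2,n}$ can be found by lifting ultrametrics to
points of the Grassmannian, as in \cite[\S 4.3]{MS}. Lifting alone does not
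show that the initial ideal is constant on the cone of a tree. For this, the
proof in \cite{SS} draws the tree in the plane, invokes the term order
supplied by Kempe's circular straightening law, and compares two ideals
through a further degeneration to a monomial ideal. Another route builds
valuations from the representation theory of $SL_2$ \cite{MY}.

We replace these tools by one observation. If $1$ and $2$ are neighboring
leaves, then modulo $p_{12}$ the initial Pl\"ucker quadrics allow the indices
$1$ and $2$ to trade places in any monomial. So we can merge the two leaves,
apply induction on the number of leaves, and divide the error by $p_{12}$.
Nothing about $I_{2,n}$ is needed beyond its definition, not even that
quadrics generate it. The same induction shows that the initial ideals are
prime, which in \cite[Corollary 4.4]{SS} takes a separate degree computation.

The ingredients have precedents. Lifting generators and exchanging indices
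are the two operations behind toric fiber products \cite{StSu,Su}. Division
by a variable, followed by induction on the degree, is familiar from the
principal radical systems of \cite{HE}. Our contribution is to combine them
into a direct computation of $\ini_w(I_{2,n})$. The combinatorial steps are
known, and we prove them only for completeness. They are the encodings of
trees by splits \cite{Bu} and by ultrametrics (\cite[\S 7.2]{SeSt}; see
\cite{AK} for the tropical setting), and the homotopy type of tree space
\cite{RW,V}.

Section 2 fixes notation, and Section 3 states the results. The induction is
carried out in Section 4. In Section 5 we deduce the theorem of Speyer and
Sturmfels.

\section{Initial forms and Pl\"ucker quadrics}

Let $K$ be a field of any characteristic, with a valuation
$\deg:K^*\to\rr$ and residue field $\kk$. We fix a homomorphism
$\gamma\mapsto t^\gamma$ from the value group to $K^*$ with
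$\deg(t^\gamma)=\gamma$. One exists if $K$ is algebraically closed, as in
\cite{SS}, or if the valuation is trivial.

Give real weights $w_1,\ldots,w_m$ to variables $y_1,\ldots,y_m$. A term
$c\,y^a$ then has weight $\deg(c)+a\cdot w$. The \emph{weight} of a non-zero
$f\in K[y]$ is the least weight of its terms. The \emph{initial form}
$\ini_w(f)\in\kk[y]$ is obtained by keeping the terms of least weight and
replacing each coefficient $c$ by the residue of $c\,t^{-\deg(c)}$. The
initial forms of the elements of an ideal $I$ generate $\ini_w(I)$. Two rules
follow directly from the definition:
\begin{itemize}
\item[(i)] In a product, weights add and initial forms multiply.
\item[(ii)] If some non-zero polynomials sum to zero, then the initial forms
of those of least weight sum to zero.
\end{itemize}

Fix $n\geq4$ and write $[n]=\{1,\ldots,n\}$. We use the conventions
$p_{ji}=-p_{ij}$ and $w_{ji}=w_{ij}$. For distinct $i,j,k,l$, the ideal
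$I_{2,n}\subset K[p]$ contains
$$ q_{ijkl}\quad=\quad p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}. $$
Permuting the four indices changes at most the sign of this quadric.

The \emph{multidegree} $(d_1,\ldots,d_n)$ of a monomial in the $p_{ij}$
records how often each index occurs. Rescaling the columns of the matrix
shows that $I_{2,n}$ is multihomogeneous. Let $L\subset\rr^{\binom n2}$ be
the space of vectors of the form $(a_i+a_j)_{i<j}$. Adding such a vector to
$w$ does not change the initial form of a multihomogeneous polynomial, so it
does not change $\ini_w(I_{2,n})$. We call $w$ \emph{normalized} if
$$ w_{in}=0\ \text{ for all } i<n
\qquad\text{and}\qquad \min_{i<j<n}w_{ij}=0. $$
Every class modulo $L$ contains exactly one normalized vector: the first
condition determines $a_1,\ldots,a_{n-1}$ in terms of $a_n$, and the second
determines $a_n$.

\section{Results on the Grassmannian of lines}

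A \emph{phylogenetic tree} has leaves $1,\ldots,n$ and unlabeled internal
nodes of degree at least three. We root it at the neighbor of the leaf $n$
and draw the root on top. The lowest common ancestor of two leaves is denoted
$i\wedge j$.

A \emph{split} is a partition of $[n]$ into two sides, each of size at least
two. Two splits are \emph{compatible} if a side of one is contained in a side
of the other. The sets of pairwise compatible splits form a simplicial
complex $\T_n$, the \emph{space of phylogenetic trees}. Its faces correspond
to the trees, with one split for each internal edge. Indeed, record each
split by the side that avoids $n$. Compatibility then says that the recorded
sets are nested or disjoint. Adding $[n]$ and the singletons, and ordering by
inclusion, gives a poset whose Hasse diagram is the unique tree with these
splits. Removing a split contracts an edge. We use the same letter for a face
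and its tree.

Give positive lengths to the internal edges of a tree $\sigma$. The
\emph{depth} of an internal node is its distance from the root. Let
$C_\sigma$ be the set of vectors
\begin{equation}\label{depth}
w_{ij}\quad=\quad\depth(i\wedge j)
\end{equation}
obtained as the lengths vary. With any lengths on the leaf edges, the
distance from $i$ to $j$ is $\depth(i)+\depth(j)-2w_{ij}$. Hence
$C_\sigma+L$ is the cone of negated tree metrics of type $\sigma$ that
appears in \cite[\S 4]{SS}.

\begin{thm}[Speyer--Sturmfels]\label{main}
The relatively open cones of $\G_{2,n}$ are precisely the sets $C_\sigma+L$
for $\sigma\in\T_n$. Modulo $L$ they form a simplicial fan, whose
intersection with the unit sphere is the complex $\T_n$. This complex has
$2^{n-1}-n-1$ vertices and $1\cdot3\cdots(2n-5)$ facets, and it is homotopy
equivalent to a bouquet of $(n-2)!$ spheres of dimension $n-4$.
\end{thm}

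We shall derive this from a formula for the initial ideals. Introduce a
variable $u_i$ for each leaf and a variable $z_e$ for each edge of $\sigma$,
including the leaf edges. Let $e(i,j)$ be the first edge on the path from
$i\wedge j$ down to $i$. Define
$$ \psi_\sigma:\ \kk[p]\to\kk[u,z],\qquad
p_{ij}\ \mapsto\ u_iu_j\,\bigl(z_{e(i,j)}-z_{e(j,i)}\bigr). $$
This homomorphism does not involve the edge lengths.

\begin{thm}\label{ideal}
For every tree $\sigma$ and every $w\in C_\sigma$,
$$ \bigl\langle\,\ini_w(q_{ijkl})\,:\,i<j<k<l\,\bigr\rangle
\quad=\quad\ini_w(I_{2,n})\quad=\quad\ker(\psi_\sigma). $$
\end{thm}

\begin{ex} $(n=4)$
Let $\sigma$ have the single split $\{12,34\}$. Then $w_{12}>0$ and all other
coordinates of $w$ vanish. Write $z_0$ for the variable of the internal edge
and $z_i$ for that of the edge at leaf $i$. The map $\psi_\sigma$ is
$$ p_{12}\mapsto u_1u_2(z_1-z_2),\qquad p_{34}\mapsto u_3u_4(z_3-z_4),\qquad
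p_{ij}\mapsto u_iu_j(z_0-z_j), $$
where $i\in\{1,2\}$ and $j\in\{3,4\}$. Its kernel is generated by
$p_{14}p_{23}-p_{13}p_{24}$.
\end{ex}

The two theorems have the following immediate consequence. Its first
assertion is known as the \emph{well-poised} property of the Grassmannian of
lines \cite{CM}.

\begin{cor}
All monomial-free initial ideals of $I_{2,n}$ are prime. They are generated
by quadrics, and the fan $\G_{2,n}$ is the same for every field $K$.
\end{cor}

\section{The initial ideal of a tree}

Fix $\sigma$ and $w\in C_\sigma$, and abbreviate $\psi=\psi_\sigma$ and
$g_{ijkl}=\ini_w(q_{ijkl})$. The nodes $i\wedge j$ and $i\wedge k$ both lie
above the leaf $i$, and the higher of them is an ancestor of both $j$ and
$k$. This gives the \emph{ultrametric inequality}
\begin{equation}\label{ultra}
w_{jk}\ \geq\ \min(w_{ij},w_{ik})\qquad\text{for all distinct } i,j,k\in[n].
\end{equation}

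We begin with the easy inclusion, which is the usual one from the theory of
sagbi bases \cite[\S 11]{St}.

\begin{lemma}\label{easy}
The ideal $\ini_w(I_{2,n})$ is contained in $\ker(\psi)$.
\end{lemma}

\begin{proof}
Give $u_i$ the weight $0$, and give $z_e$ the depth of the upper end of $e$.
Let $x_i$ be the sum of the $z_e$ along the path from the root to $i$. The
matrix with columns $(u_ix_i,u_i)$ has the minors $u_iu_j(x_i-x_j)$. Now
$x_i-x_j$ is a signed sum over the path between $i$ and $j$. The two edges at
$i\wedge j$ have weight $w_{ij}$, and all the others have larger weight. So
the minor has weight $w_{ij}$ and initial form $\psi(p_{ij})$.

Substitute these minors into the terms of a non-zero $f\in I_{2,n}$. By (i),
each term keeps its weight. The results sum to zero, so (i) and (ii) give
$\psi(\ini_w(f))=0$.
\end{proof}

\noindent{\sl Proof of Theorem \ref{ideal}: }
By Lemma \ref{easy} we have
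$\langle g_{ijkl}\rangle\subseteq\ini_w(I_{2,n})\subseteq\ker(\psi)$.
For $S\subseteq[n]$ put $R_S=\kk[\,p_{ij}:i,j\in S\,]$, and let
$J_S\subset R_S$ be generated by the $g_{ijkl}$ with indices in $S$. It
suffices to prove that
$$ f\in R_S\ \text{ and }\ \psi(f)=0\qquad\text{imply}\qquad f\in J_S. $$
We use induction on $|S|$ and, for fixed $S$, on the degree of $f$. The
variables $u_i$ keep track of the multidegree, so we may assume that $f$ is
multihomogeneous, of multidegree $d$. If $f$ is constant then $f=0$.
Otherwise $|S|\geq2$. Choose a pair in $S$ with the largest value of
$w_{ij}$, and call its elements $1$ and $2$. By maximality, $1$ is the only
leaf of $S$ below the edge $e(1,2)$, and $2$ is the only one below $e(2,1)$.
Therefore
\begin{equation}\label{twins}
1\wedge j=2\wedge j\quad\text{and}\quad w_{1j}=w_{2j}
\qquad\text{for all } j\in S\setminus\{1,2\}.
\end{equation}

\smallskip\noindent{\sl Merge. }
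Let $\pi:R_S\to R_{S\setminus\{1\}}$ send $p_{12}$ to $0$ and $p_{1j}$ to
$p_{2j}$, and fix the other variables. The substitution $u_1\mapsto u_2$,
$z_{e(1,2)}\mapsto z_{e(2,1)}$ turns $\psi(p_{ij})$ into $\psi(\pi(p_{ij}))$
for all $i,j\in S$. For $p_{1j}$ this holds because $e(j,1)=e(j,2)$, while
the edges $e(1,j)$ and $e(2,j)$ either coincide or equal $e(1,2)$ and
$e(2,1)$. Hence $\psi(\pi(f))=0$, and $\pi(f)\in J_{S\setminus\{1\}}$ by
induction.

\smallskip\noindent{\sl Lift. }
Write $\pi(f)$ as a linear combination of products, each made of one
$g_{ijkl}$ and some variables. By multihomogeneity we may assume that, in
each product, the index $2$ occurs in exactly $d_1+d_2$ factors and every
other index $j\in S\setminus\{1\}$ in $d_j$ factors. Rename $2$ as $1$ in any
$d_1$ of the factors containing it. By (\ref{twins}), this renaming turns
$g_{2jkl}$ into $g_{1jkl}$. We obtain $F\in J_S$ of multidegree $d$ with
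$\pi(F)=\pi(f)$.

\smallskip\noindent{\sl Exchange. }
Let $j,k\in S\setminus\{1,2\}$ be distinct. The last two terms of $q_{12jk}$
both have weight $w_{1j}+w_{1k}$. The first has at least this weight, since
$w_{12}\geq\max(w_{1j},w_{1k})$ and $w_{jk}\geq\min(w_{1j},w_{1k})$. So the
last two terms survive in $g_{12jk}$, and
\begin{equation}\label{swap}
p_{1j}p_{2k}\ \equiv\ p_{1k}p_{2j}
\qquad\text{modulo }\ J_S+\langle p_{12}\rangle .
\end{equation}
Consider the monomials of multidegree $d$ which $\pi$ sends to a given
monomial $m$. Each arises from $m$ by choosing $d_1$ of its factors $p_{2j}$
and renaming them $p_{1j}$. Any two choices are linked by exchanges
(\ref{swap}), so these monomials are all congruent. Their coefficients in
$f-F$ sum to zero, because $\pi(f-F)=0$. The monomials killed by $\pi$ are
multiples of $p_{12}$. Hence $f-F\in J_S+\langle p_{12}\rangle$.

\smallskip\noindent{\sl Divide. }
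We can now write $f\equiv p_{12}h$ modulo $J_S$, where $h\in R_S$ is zero or
homogeneous of smaller degree than $f$. Since $\psi$ kills $f$ and $J_S$ but
not $p_{12}$, it kills $h$. By induction $h\in J_S$, and so $f\in J_S$.
\qed

\section{The fan of trees}

What remains is combinatorics. We first recall how an ultrametric determines
its tree.

\begin{lemma}\label{tree}
The normalized vectors satisfying (\ref{ultra}) are exactly the vectors in
the sets $C_\sigma$. Each of them determines $\sigma$ and its internal edge
lengths.
\end{lemma}

\begin{proof}
Let $w$ satisfy (\ref{ultra}), and let $S\subseteq[n]$ have at least two
elements. We claim that (\ref{depth}) holds on $S$ for a unique rooted tree
with leaves $S$ whose internal nodes have at least two children and carry
real depths that increase strictly downwards. The root must have depth
$\mu=\min\{w_{ij}:i,j\in S\}$, and two distinct leaves must lie in the same
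branch exactly when $w_{ij}>\mu$. By (\ref{ultra}), this rule does partition
$S$, into at least two blocks. Singleton blocks become leaves, and induction
applies to the other blocks. This proves the claim.

For $S=[n]$, the vector $w$ is normalized if and only if the root has depth
$0$, has the leaf $n$ as a child, and has at least two more children. These
are the rooted trees of Section 3, whose vectors satisfy (\ref{ultra}) by
Section 4.
\end{proof}

\noindent{\sl Proof of Theorem \ref{main}: }
Let $w\in\G_{2,n}$ be normalized. For distinct $i,j,k<n$, the terms of
$q_{ijkn}$ have the weights $w_{ij},w_{ik},w_{jk}$. Their minimum is attained
twice, as $\ini_w(q_{ijkn})$ is not a monomial. For a triple containing $n$,
the minimum is attained twice by normalization. Thus (\ref{ultra}) holds, and
$w$ lies in some $C_\sigma$. Conversely, by Theorem \ref{ideal}, all vectors
in $C_\sigma+L$ have the same initial ideal $\ker(\psi_\sigma)$. It contains
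no monomial, because each $\psi_\sigma(p_{ij})$ is non-zero.

Different trees give different ideals. Indeed, by Theorem \ref{ideal}, the
component of $\ini_w(I_{2,n})$ in the multidegree of $q_{ijkn}$ is spanned by
$\ini_w(q_{ijkn})$. This form involves $p_{ij}p_{kn}$ if and only if $k$ lies
below $i\wedge j$. So the ideal determines which of the leaves
$1,\ldots,n-1$ lie below each internal node, and hence it determines
$\sigma$. This proves that the cones of $\G_{2,n}$ are the sets $C_\sigma+L$.

The linear map from edge lengths to $\rr^{\binom n2}/L$ given by
(\ref{depth}) is injective, since by Lemma \ref{tree} it is injective on the
open positive orthant. Setting a length to zero contracts that edge. Hence,
modulo $L$, the closure of $C_\sigma$ is a simplicial cone whose relatively
open faces are the $C_\tau$ with $\tau\subseteq\sigma$. As the $C_\tau$ are
pairwise disjoint modulo $L$, we get a simplicial fan over $\T_n$.

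The number of splits is $(2^n-2-2n)/2=2^{n-1}-n-1$. A node of degree four or
more can be pulled apart by a new edge, so the facets are the trivalent
trees. These have $n-3$ internal edges. Each arises exactly once by attaching
the leaf $n$ to one of the $2n-5$ edges of a trivalent tree with $n-1$
leaves. This gives $1\cdot3\cdots(2n-5)$ facets, all of dimension $n-4$.

For the homotopy type we follow Robinson and Whitehouse \cite{RW}; see also
\cite{DHS}. For $1<i<j<n$, let $X_{ij}\subset\T_n$ be the subcomplex induced
on the splits that do not separate $i$ from $j$. Its faces are the trees in
which $i$ and $j$ have a common neighbor. Take any non-empty set of such
pairs, view it as a graph, and let $B$ be a connected component with at least
two elements. The split $\{B,[n]\setminus B\}$ separates none of the pairs,
and every split with that property has $B$ on one side. So the intersection
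of the corresponding $X_{ij}$ is a cone with apex $\{B,[n]\setminus B\}$. Two
contractible subcomplexes with contractible intersection have a contractible
union. By induction on the number of subcomplexes, $X=\bigcup X_{ij}$ is
contractible.

In a tree outside $X$, every branch off the path from $1$ to $n$ is a single
leaf, since a larger branch contains two leaves with a common neighbor.
Moreover, no two of these leaves are attached at the same node. Such a tree
is trivalent, and there is one for each ordering of $2,\ldots,n-1$ along the
path. Thus $\T_n\setminus X$ consists of the interiors of $(n-2)!$ facets,
and $\T_n\simeq\T_n/X$ is a bouquet of $(n-2)!$ spheres of dimension $n-4$.
\qed

\end{document}
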